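# Sum-of-exponential stationary densities in a wedge: a short proof from the vertex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dieker and Moriarty characterised the wedges and reflection directions for which reflected Brownian motion has a stationary density that is a finite sum of exponentials, and they expressed that density as a determinant. We give a short elementary proof of their full theorem. Both directions follow from computing the lowest-order Taylor term, at the vertex, of a solution of the adjoint equations. Its sign gives necessity. For sufficiency, a dimension count produces a solution, and its order of vanishing forces both the determinant formula and positivity.

## 1. The theorem

Write $w_\theta=(\cos\theta,\sin\theta)$. Let $\rho_\theta$ be the rotation by $\theta$, and let $R_\theta=\rho_{2\theta}R_0$ be the reflection across the line $\mathbb Rw_\theta$. Fix $\xi,\delta,\epsilon\in(0,\pi)$.

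The wedge $S=\{rw_\theta:r\ge0,\ 0\le\theta\le\xi\}$ has faces $F_i=[0,\infty)\,t_i$, where $t_1=w_0$ and $t_2=w_\xi$. The inward unit normals are $n_1=w_{\pi/2}$ and $n_2=w_{\xi-\pi/2}$. Put
$$
v_i=n_i+\kappa_it_i,\qquad \kappa_1=\cot\delta,\qquad \kappa_2=\cot\epsilon,\qquad \alpha=\frac{\delta+\epsilon-\pi}{\xi}.
$$
Thus $v_1$ points along $w_\delta$ and $v_2$ along $w_{\xi-\epsilon}$.

For $\alpha<1$, consider semimartingale reflected Brownian motion in $S$ with identity covariance, drift $-\mu$, and reflection direction $v_i$ on $F_i$. Call $\mu=|\mu|w_{\theta_\mu}\neq0$ *stable* if $\xi-\epsilon<\theta_\mu<\delta$. For stable $\mu$ there is a unique stationary distribution [6, 14], and it has a density $p^\mu$ [2, 12].

For an orthogonal matrix $M$, set
$$
E_M(x)=e^{-\langle\mu,(I-M)x\rangle},\qquad a_i(M)=\langle\mu,(I-M)v_i\rangle .
$$
As in [5], define
$$
\mathrm{Rot}_j=\rho_{2\delta+2j\xi},\qquad \mathrm{Ref}_j=\rho_{2\delta+2(j-1)\xi}R_\xi,\qquad \zeta_j=\langle\mu,\mathrm{Rot}_jw_0\rangle,
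$$
$$
\pi_j=\frac{a_1(\mathrm{Rot}_j)\,E_{\mathrm{Rot}_j}-a_1(\mathrm{Ref}_j)\,E_{\mathrm{Ref}_j}}{a_1(\mathrm{Rot}_j)-a_1(\mathrm{Ref}_j)},
$$
$$
\Theta_\ell=\{\theta\in(\xi-\epsilon,\delta):\ \sin(\theta-2\delta-k\xi)\ne0\ \text{ for } k=0,\dots,2\ell\}.
$$

**Theorem.** *Suppose that $\alpha<1$ and $\xi-\epsilon<\delta$. The following are equivalent.*

**(i)** *$\alpha=-\ell$ for some integer $\ell\ge0$.*

**(ii)** *$\alpha=-\ell$ for some integer $\ell\ge0$, and for every $\mu$ with $\theta_\mu\in\Theta_\ell$ the density $p^\mu$ is a constant multiple of*
$$
\pi^\mu=\begin{vmatrix}
\pi_0&\pi_1&\cdots&\pi_\ell\\
\zeta_0^{\ell-1}&\zeta_1^{\ell-1}&\cdots&\zeta_\ell^{\ell-1}\\
\vdots&\vdots&&\vdots\\
\zeta_0&\zeta_1&\cdots&\zeta_\ell\\
1&1&\cdots&1
\end{vmatrix}\qquad(\pi^\mu=\pi_0\text{ if }\ell=0).
$$

**(iii)** *For some stable $\mu$, the density $p^\mu$ is a finite sum $\sum_k b_ke^{-\langle d_k,x\rangle}$.*

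**(iv)** *For some stable $\mu$, the density $p^\mu$ is the restriction of a real-analytic function on a neighbourhood of $S$.*

The equivalence of (i)–(iii) is Theorem 1 of Dieker and Moriarty [5]. The two standing assumptions lose nothing. Each of their three conditions includes or implies $\alpha<1$. The inequality $\xi-\epsilon<\delta$ says that a stable drift exists, and it is implicit in [5]. Without it, (i) and (ii) are trivially equivalent and (iii) is false, even when (i) holds (take $\xi=2\pi/3$ and $\delta=\epsilon=\pi/6$).

## 2. Previous work and what is new

The case $\ell=0$ is the skew-symmetric case of Harrison and Williams [13]. Foschini [8] found sums of exponentials in symmetric models. The proof in [5] is the only proof of the full theorem that I know of.

Later work uses Laplace transforms; see the survey [9]. Franceschi and Raschel [10] gave an integral formula for the transform. Bousquet-Mélou, Elvey Price, Franceschi, Hardouin and Raschel [1] proved, among much else, that it is rational exactly when (i) holds. They assume $0<\theta_\mu<\xi$ and use a complex boundary value problem, conformal gluing and Tutte's invariants. Flin and Franceschi [7] combined these tools with a compensation recursion to prove an analogous theorem for absorption probabilities.

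The contribution of this paper is a simpler proof. It replaces the main parts of [5] as follows.

| Task | In [5] | Here |
|---|---|---|
| Necessity | Classification of one- and two-term solutions, then analysis of a labelled graph of exponents | Sign of one Taylor term |
| Boundary condition on $F_2$ | A second, clockwise construction, matched to the first by a trigonometric recursion for the cofactors | $\ell+1$ vectors in a space of dimension at most $\ell$ are dependent |
| Behaviour at the vertex | Expansion of the determinant in Bessel functions and Chebyshev polynomials | The same Taylor term |
| Sign on the faces | An integral formula for a determinant, applied to both constructions | Rolle's theorem |

The case $\ell=0$ needs no separate treatment, and the weaker condition (iv) comes at no extra cost.

Several ingredients are not new. Lemma 1 follows ideas of Harrison and Williams [12, 13]. The pairing of exponentials comes from [8, 5]. The decay estimate and the use of the maximum principle are as in [5]. The function $r^{-\alpha}\sin(\delta-\alpha\theta)$, which appears as the leading term, is Williams' driftless invariant density [15]. Examining the leading homogeneous term is a standard device for elliptic problems with corners. No result proved in [5] is assumed.

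**The probabilistic input.** Like [5], we start from the general characterisation of stationary distributions by the *basic adjoint relationship*. See [4, Propositions 3 and 4], [2] and [3, Proposition 1], which treat orthants of any dimension; a linear map takes $S$ to the quadrant. Write $\partial_v=\langle v,\nabla\rangle$ and $L=\Delta-2\partial_\mu$.

> Let $\alpha<1$ and let $\mu$ be stable. A nonzero finite positive measure $\nu_0$ on $S$ is proportional to the stationary distribution if and only if there are finite positive measures $\nu_i$ on $F_i$ such that
> $$\int_S Lf\,d\nu_0+\sum_{i=1}^2\int_{F_i}\partial_{v_i}f\,d\nu_i=0\qquad\text{for all } f\in C_b^2(S).\tag{BAR}$$

## 3. Two lemmas

Put $L^*=\Delta+2\partial_\mu$ and $B_i=\partial_{n_i}-\kappa_i\partial_{t_i}+2\langle\mu,n_i\rangle$. We consider the adjoint equations
$$
L^*p=0\ \text{ on }S,\qquad B_ip=0\ \text{ on }F_i\quad(i=1,2),\tag{A}
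$$
and the vertex condition
$$
p(0)\sin(\delta+\epsilon)=0.\tag{V}
$$

**Lemma 1.** *Let $\mu$ be stable and let $p$ be smooth on a neighbourhood of $S$.*

*(a) If $p$ is the stationary density, then (A) and (V) hold.*

*(b) If (A) holds, and $p$ and its derivatives decay exponentially in $S$, then (V) holds. If also $p\ge0$ and $p\not\equiv0$ on $S$, then $p$ is a multiple of $p^\mu$.*

*Proof.* Apply the divergence theorem to
$$
pLf-fL^*p=\operatorname{div}(p\nabla f-f\nabla p-2pf\mu),
$$
and integrate $\kappa_i\,p\,\partial_{t_i}f$ by parts along $F_i$. This gives
$$
\int_S pLf+\sum_i\int_{F_i}p\,\partial_{v_i}f
=\int_S fL^*p+\sum_i\int_{F_i}fB_ip-(\kappa_1+\kappa_2)\,p(0)f(0).\tag{1}
$$
The identity holds for compactly supported $f$, and in case (b) for all $f\in C_b^2(S)$. Denote its right side by $\Lambda(f)$. Note that $\kappa_1+\kappa_2=\sin(\delta+\epsilon)/(\sin\delta\sin\epsilon)$.

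(a) Let $\sigma_i$ be length measure on $F_i$, and put $\eta_i=p\,\sigma_i-\nu_i$. Subtracting (BAR) from (1) gives
$$
\sum_i\int_{F_i}\partial_{v_i}f\,d\eta_i=\Lambda(f),\qquad f\in C_c^\infty(\mathbb R^2).
$$
Take $f=N^{-1}g\,e^{-N\langle n_1,x\rangle}$ with $g\in C_c^\infty(\mathbb R^2\setminus\{0\})$, and let $N\to\infty$. Then $f\to0$ uniformly on $S$, so $\Lambda(f)\to0$. The gradient $\nabla f$ stays bounded on $S$, and tends to $-gn_1$ on $F_1$ and to $0$ on $F_2$. Hence $\int g\,d\eta_1=0$. So $\eta_1$ is carried by $\{0\}$, and likewise $\eta_2$.

Consequently $\Lambda(f)=0$ whenever $\nabla f(0)=0$. Taking $f$ supported in the interior gives $L^*p=0$. Taking $f$ supported away from $0$ then gives $B_ip=0$ on $F_i$. Finally, taking $f=1$ near $0$ gives (V).

(b) Taking $f=1$ in (1) gives (V). Hence $\Lambda=0$, and (1) becomes (BAR) with $d\nu_0=p\,dx$ and $\nu_i=p\,\sigma_i$. ∎

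The next lemma drives both directions of the theorem.

**Lemma 2.** *Let $p$ be real-analytic on a neighbourhood of $S$, with $p\not\equiv0$ on $S$. If $p$ satisfies (A) and (V), then there are an integer $m\ge0$ and a constant $C\ne0$ such that*
$$
p(rw_\theta)=Cr^m\sin(m\theta+\delta)+O(r^{m+1})\quad(r\to0),\qquad\text{and}\qquad \delta+\epsilon+m\xi\in\pi\mathbb Z.\tag{2}
$$

*Proof.* Let $h$ be the first nonzero homogeneous term of the Taylor series of $p$ at $0$, and let $m$ be its degree. If $m=0$, then (2) follows from (V).

Let $m\ge1$. The lowest-order terms in (A) give
$$
\Delta h=0,\qquad \partial_{n_i}h=\kappa_i\,\partial_{t_i}h\ \text{ on }F_i .
$$
Being a homogeneous harmonic polynomial, $h$ has the form $Cr^m\sin(m\theta+\varphi)$.

On $F_1$ we have $\partial_{n_1}=r^{-1}\partial_\theta$ and $\partial_{t_1}=\partial_r$. So $\cos\varphi=\cot\delta\,\sin\varphi$, that is, $\sin(\delta-\varphi)=0$. Changing the sign of $C$ if necessary, we may take $\varphi=\delta$.

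On $F_2$ we have $\partial_{n_2}=-r^{-1}\partial_\theta$ and $\partial_{t_2}=\partial_r$. So $-\cos(m\xi+\delta)=\cot\epsilon\,\sin(m\xi+\delta)$, that is, $\sin(m\xi+\delta+\epsilon)=0$. ∎

## 4. Proof of the theorem

### (ii) ⇒ (iii) ⇒ (iv) ⇒ (i)

The set $\Theta_\ell$ is a nonempty open interval with finitely many points removed, so (ii) implies (iii). Clearly (iii) implies (iv).

Assume (iv). By Lemmas 1(a) and 2, the density satisfies (2). A density is nonnegative, so $\sin(m\theta+\delta)$ does not change sign for $0\le\theta\le\xi$. Since $0<\delta<\pi$, this forces $\delta+m\xi\le\pi$. Thus $\delta+\epsilon+m\xi$ is a multiple of $\pi$ lying in $(0,2\pi)$. It therefore equals $\pi$, which says that $\alpha=-m$.

### (i) ⇒ (ii)

Assume that $\delta+\epsilon+\ell\xi=\pi$ and $\theta_\mu\in\Theta_\ell$. Put $\omega_k=\theta_\mu-2\delta-k\xi$. The definitions give
$$
\mathrm{Ref}_k=R_{\delta+k\xi}=\mathrm{Rot}_kR_0=\mathrm{Rot}_{k-1}R_\xi .
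$$
In particular,
$$
\mathrm{Rot}_k=\mathrm{Ref}_k\ \text{ on }F_1,\qquad \mathrm{Rot}_k=\mathrm{Ref}_{k+1}\ \text{ on }F_2.\tag{3}
$$

For $0\le j\le \ell$, the denominator of $\pi_j$ is
$$
\langle\mu,\mathrm{Rot}_j(R_0-I)v_1\rangle=-2\langle\mu,\mathrm{Rot}_jn_1\rangle=-2|\mu|\sin\omega_{2j}\neq0.
$$
The numbers $\zeta_j=|\mu|\cos\omega_{2j}$ are distinct, because $\ell\xi<\pi$ and
$$
\zeta_j-\zeta_k=-2|\mu|\sin\omega_{j+k}\,\sin((k-j)\xi)\qquad(0\le j<k\le\ell).
$$

**Step 1. A dimension count gives a solution of (A).** For orthogonal $M$ we have $L^*E_M=(|M^{\mathsf T}\mu|^2-|\mu|^2)E_M=0$. Since $n_1-\kappa_1t_1=-R_0v_1=2n_1-v_1$, and similarly for the second face,
$$
B_1E_M=a_1(MR_0)\,E_M,\qquad B_2E_M=a_2(MR_\xi)\,E_M.\tag{4}
$$
So $B_1$ maps the numerator of $\pi_j$ to $a_1(\mathrm{Rot}_j)\,a_1(\mathrm{Ref}_j)\,(E_{\mathrm{Rot}_j}-E_{\mathrm{Ref}_j})$. By (3), it follows that
$$
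L^*\pi_j=0\ \text{ on }S,\qquad B_1\pi_j=0\ \text{ on }F_1,\qquad \pi_j=E_{\mathrm{Rot}_j}\ \text{ on }F_1 .
$$

The reflection $\mathrm{Ref}_0=R_\delta$ fixes $v_1$, so $a_1(\mathrm{Ref}_0)=0$. Hence $\pi_0,\dots,\pi_\ell$ involve only those $E_M$ with $M$ in the list
$$
\mathrm{Rot}_0,\ \mathrm{Ref}_1,\ \mathrm{Rot}_1,\ \dots,\ \mathrm{Ref}_\ell,\ \mathrm{Rot}_\ell.\tag{5}
$$
The reflection $\mathrm{Rot}_\ell R_\xi=\mathrm{Ref}_{\ell+1}=R_{\pi+\xi-\epsilon}$ fixes $v_2$, so $B_2E_{\mathrm{Rot}_\ell}=0$. By (3) and (4), the $\ell+1$ functions $B_2\pi_j|_{F_2}$ therefore lie in the span of the $\ell$ functions $E_{\mathrm{Ref}_k}|_{F_2}$, $1\le k\le\ell$. They are thus linearly dependent. So there is a real vector $c\ne0$ for which
$$
p=\sum_{j=0}^{\ell}c_j\pi_j
$$
satisfies (A). On $F_1$,
$$
p(rt_1)=e^{-r\langle\mu,t_1\rangle}\sum_{j=0}^\ell c_je^{\zeta_jr}.\tag{6}
$$
The $\zeta_j$ are distinct, so $p\not\equiv0$ on $S$.

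**Step 2. The solution decays.** We claim that $\langle\mu,(I-M)x\rangle>0$ for $M$ in (5) and $x\in S\setminus\{0\}$. By linearity it suffices to take $x=w_0$ and $x=w_\xi$. By (3), we then only need the positivity of
$$
\langle\mu,(I-\mathrm{Ref}_k)w_\theta\rangle=2|\mu|\,\sin(\delta+k\xi-\theta_\mu)\,\sin(\delta+k\xi-\theta)
$$
in two cases: $\theta=0$ with $0\le k\le\ell$, and $\theta=\xi$ with $1\le k\le\ell+1$.

In both cases $\delta\le\delta+k\xi\le\pi+\xi-\epsilon$, so the first angle lies in $(0,\pi)$ by stability. The second angle lies in $[\delta,\pi-\epsilon]$. This proves the claim. Hence $p$ and its derivatives decay exponentially in $S$, and Lemma 1(b) gives (V).

**Step 3. The solution is the determinant.** Apply Lemma 2 to $p$. The number $\delta+\epsilon+m\xi$ is a positive multiple of $\pi$, so it is at least $\pi=\delta+\epsilon+\ell\xi$. Hence $m\ge\ell$. The sum in (6) therefore vanishes to order at least $\ell$ at $r=0$, which means that
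$$
\sum_{j=0}^\ell c_j\zeta_j^k=0\qquad(0\le k<\ell).
$$
So $c$ is orthogonal to the last $\ell$ rows of the matrix defining $\pi^\mu$. These Vandermonde rows are linearly independent, so their orthogonal complement is spanned by the vector of cofactors of the first row. Thus $p$ is a nonzero multiple of $\pi^\mu$.

Moreover $\sum_jc_j\zeta_j^\ell\neq0$, since $c\ne0$ and the square Vandermonde matrix is invertible. Hence $m=\ell$.

**Step 4. The solution has one sign.** Replacing $p$ by $-p$ if necessary, assume that $C>0$ in (2). Since $\ell\xi+\delta=\pi-\epsilon$,
$$
p(rt_1)=Cr^\ell\sin\delta+O(r^{\ell+1}),\qquad p(rt_2)=Cr^\ell\sin\epsilon+O(r^{\ell+1}).
$$
By (3), each function $r\mapsto p(rt_i)$ is a linear combination of the $\ell+1$ real exponentials $E_{\mathrm{Rot}_k}(rt_i)$, $0\le k\le\ell$.

A nonzero combination of $\ell+1$ real exponentials has at most $\ell$ real zeros, counted with multiplicity. (Divide by one exponential, differentiate, and use Rolle's theorem and induction.) Here $r=0$ is already a zero of multiplicity $\ell$, so there are no others. Hence $p(rt_i)>0$ for all $r>0$.

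Since $L^*p=0$, the weak maximum principle [11, Theorem 3.1] says that the minimum of $p$ over $S\cap\{|x|\le N\}$ is attained on the boundary of that set. We have $p\ge0$ on the faces, and $p\to0$ at infinity by Step 2. Letting $N\to\infty$ gives $p\ge0$ on $S$.

By Lemma 1(b), $p$ is a nonzero multiple of $p^\mu$. Together with Step 3, this proves (ii). ∎

**Remark.** Steps 3 and 4 also prove Propositions 1 and 2 of [5]: we have $\pi^\mu(rw_\theta)\sim C^\mu r^\ell\sin(\ell\theta+\delta)$ as $r\to0$ with $C^\mu\ne0$, and $\pi^\mu$ does not change sign on $S$.
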